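\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}
\title{Quantum coalescence of the sexaquark in high-energy nuclear collisions:\\ exact three-diquark yield and an optimal upper limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The yield of a compact sexaquark $\mathrm S(uuddss)$ is studied in the density-matrix coalescence model of independent quarks.
An upper limit is proved for every six-quark wave function and every distribution of quark wave packets in position and momentum.
It is expressed through the phase-space density of $\Lambda$ hyperons, and its constant is the best possible.
For three scalar diquarks the quarks are antisymmetrized exactly, and for Gaussian wave functions and sources the yield follows in closed form.
With a smooth Gaussian source matched to $pp$ data at the LHC, every state of three scalar diquarks with sizes and separations below 0.4 fm has a sexaquark-to-deuteron ratio below $10^{-4}$.
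This is over a hundred times lower than the classical coalescence estimate with the same spatial cuts, and an explicit state comes within a factor of seven of the limit.
The results extend to Pb-Pb collisions and to other dibaryons.
\end{abstract}

\maketitle

\section{INTRODUCTION}
Color confinement does not restrict hadrons to two or three valence constituents.
The $\mathrm X(3872)$~\cite{belle} and the $P_c$ states~\cite{lhcb} are well-known candidates for larger systems.
Production rates in nuclear collisions depend on the size of such a state, and may therefore tell a compact multiquark from a hadronic molecule~\cite{exhic}.

An extreme case is the sexaquark $\mathrm S(uuddss)$ of Farrar~\cite{farrar17,farrar22}, a deeply bound relative of Jaffe's H-dibaryon~\cite{jaffe} with a proposed radius of $0.1$--$0.4$ fm.
Its color-flavor-spin state was constructed for a symmetric spatial wave function in Ref.~\cite{fw}, and the compact and two-baryon configurations were compared in a quark model in Ref.~\cite{gordillo}.
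A thermal model gives a sexaquark-to-deuteron ratio $\mathrm{S/d}\approx0.25$ in Pb-Pb collisions for a mass of 1950 MeV~\cite{blaschke}.

She \textit{et al.}~\cite{she} estimated the coalescence yield in $pp$ collisions at $\sqrt s=7$ TeV with the PACIAE generator and the dynamically constrained phase-space coalescence (DCPC) model.
They counted $ud$, $us$ and $ds$ pairs of size below $D_0$, with mutual distances below $R_0$ and invariant mass in a given window.
For $D_0=R_0=0.4$ fm they found a yield of $2.76\times10^{-6}$ and $\mathrm{S/d}=1.35\times10^{-2}$.
This count is classical, so it contains no wave function, color-spin projection or Pauli principle.
Quantum calculations for six-quark states~\cite{exhic,pu} use an oscillator wave function and a chosen thermal source, and the cosmological study of Ref.~\cite{moore} uses a product of estimated overlap factors.
Since the sexaquark wave function is unknown, these results leave open how large the yield can be.

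Here we answer this question within the density-matrix coalescence model~\cite{sato,scheibl}.
The main result, Eq.~(\ref{main}), limits the yield for an arbitrary wave function and arbitrary quark spectra and flow, with an optimal constant.
We know of no earlier limit of this kind.
We also obtain the exact yield of three composite diquarks, Eqs.~(\ref{exact}) and (\ref{closed}), and treat Pb-Pb collisions and other dibaryons, which Ref.~\cite{she} left for future work.
All numbers are evaluations of closed formulas; no simulation is used.

Section~\ref{II} defines the source and the coalescence model.
Section~\ref{III} derives the yields and limits and compares them with earlier predictions.
Section~\ref{IV} summarizes the results and their range of validity.

\section{MODELS}\label{II}
We use natural units.
The normalized isotropic Gaussian with variance $v$ per component is written $G_v$, in the dimension of its argument.
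For six vectors $y=(y_1,\dots,y_6)\in\mathbb R^{18}$, let $y_\parallel$ have all six entries equal to their mean, and let $y_\perp=y-y_\parallel$.
The internal coordinate $x=r_\perp$ of six quarks lies in a 15-dimensional space, which carries the Euclidean measure.

\subsection{SOURCE MODEL}
The quarks are independent fermions, in the sense that their correlations obey Wick's theorem.
Their one-body density matrix is diagonal in flavor $f$, color and spin, with entries $z_f\gamma\le1$, where
\begin{equation}
\gamma=\int d\mu(a,k)\,|\phi^\ell_{a,k}\rangle\langle\phi^\ell_{a,k}|,\qquad
\phi^\ell_{a,k}(r)=\sqrt{G_{\ell^2}(r-a)}\;e^{ik\cdot r}.
\label{source}
\end{equation}
The flavor weights are normalized by $z_uz_dz_s=1$.
Wave packets of this type are used in Refs.~\cite{han,kordell}.
Their width $\ell$ sets the shortest length on which the source varies.
The finite positive measure $\mu$ is arbitrary, so it may describe any spectrum, flow or jet structure.
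Event-by-event fluctuations are included by averaging the formulas below over $\mu$.

For explicit results we use the Gaussian source of radius $\ell$ and momentum width $\sigma\ge1/(2\ell)$,
\begin{equation}
d\mu=N\,\delta^3(a)\,G_\beta(k)\,d^3a\,d^3k,\qquad \beta=\sigma^2-\frac1{4\ell^2}.
\label{gsource}
\end{equation}

\subsection{COALESCENCE MODEL}
A hadron state is the product of a center-of-mass state and a fixed internal wave function, with equal constituent masses.
Its yield is the mean occupation, summed over center-of-mass states.
By Wick's theorem, the occupation of a normalized antisymmetric state is its expectation value of the tensor product of the one-body matrices.

A product of six packets factorizes into a center-of-mass packet and a 15-dimensional internal packet.
Hence a normalized antisymmetric $uuddss$ wave function, with color-flavor-spin components $\Psi_n(x)$, has the yield
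\begin{equation}
Y_{\rm S}=\sum_n\langle\Psi_n|K|\Psi_n\rangle,\qquad
K=\int\prod_{i=1}^6d\mu(a_i,k_i)\,|\phi^\ell_{a_\perp,k_\perp}\rangle\langle\phi^\ell_{a_\perp,k_\perp}|.
\label{yield}
\end{equation}
The operator $K$ is positive and commutes with all quark permutations.

Ordinary baryons are oscillator ground states of rms radius $r_B=\sqrt2\,b$.
Three quarks in the same packet $\phi^b_{X,p}$ form exactly this state, with the center of mass in a packet at $(X,3p)$.
The occupation of that packet by a $\Lambda$ of given spin, called its Husimi phase-space density, is therefore
\begin{equation}
f_\Lambda(X,P)=Q(X,P/3)^3,\qquad
Q(X,p)=\langle\phi^b_{X,p}|\gamma|\phi^b_{X,p}\rangle=(2\pi)^3\!\int d\mu\,G_L(X-a)\,G_\epsilon(p-k).
\label{husimi}
\end{equation}
Here $L=\ell^2+b^2$ and $\epsilon=1/(4\ell^2)+1/(4b^2)$.
The corresponding spatial density is $n_\Lambda(X)=2\int f_\Lambda\,d^3P/(2\pi)^3$.

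\subsection{THREE-DIQUARK CONFIGURATION}
Let the pairs $(12)$, $(34)$, $(56)$ be scalar diquarks, each an antitriplet of color and flavor.
With $[123]=\varepsilon_{c_1c_2c_3}$, their color singlet is
\begin{equation}
C=\varepsilon_{ijk}\,\varepsilon_{ic_1c_2}\varepsilon_{jc_3c_4}\varepsilon_{kc_5c_6}=[124][356]-[123][456].
\end{equation}
The flavor singlet $ud$-$us$-$ds$ is the same tensor in flavor indices.
The spin state is $\varepsilon_{12}\varepsilon_{34}\varepsilon_{56}$.
Let $\chi$ be the normalized product of the three.
The sexaquark is $\Psi\propto\mathcal A(\Phi\chi)$, where $\mathcal A$ is the antisymmetrizer.
The normalized spatial function $\Phi$ is invariant under the 48 permutations that preserve the pairing, and is otherwise arbitrary.
Equation~(\ref{yield}) becomes
$Y_{\rm S}=\langle\Phi\chi|K\mathcal A|\Phi\chi\rangle/\langle\Phi\chi|\mathcal A|\Phi\chi\rangle$.

We sort the 720 terms of $\mathcal A$ by exchange type, as in quark cluster models~\cite{sakai}.
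Each of the 48 permutations multiplies $\chi$ by its own sign.
A signed term therefore depends only on how the permuted pairing is related to the original one.
Of the 15 pairings, one is the original, six share one pair with it, and eight share none.
The last two classes are represented by $(23)$ and by $\mathcal P=(23)(45)$, for which
\begin{equation}
(23)\,C=[134][256]+[123][456],\qquad \mathcal PC=[135][246]-[123][456].
\end{equation}
Contracting term by term with $\varepsilon_{ijk}\varepsilon_{ijl}=2\delta_{kl}$ gives
\begin{align}
\langle C|C\rangle&=36-12-12+36=48,\nonumber\\
\langle C|(23)|C\rangle&=12+12+12-36=0,\\
\langle C|\mathcal P|C\rangle&=12-12-12+36=24.\nonumber
\end{align}
Thus single-quark exchange drops out.
The permutation $\mathcal P$ is even, its normalized color and flavor overlaps are each $1/2$, and its spin overlap is
$\varepsilon_{12}\varepsilon_{34}\varepsilon_{56}\,\varepsilon_{13}\varepsilon_{25}\varepsilon_{46}/8=1/4$.
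The eight pairings of this class have total weight $8/16$, so
\begin{equation}
Y_{\rm S}=\frac{\langle\Phi|K|\Phi\rangle+\frac12\langle\Phi|K\mathcal P|\Phi\rangle}{1+\frac12\langle\Phi|\mathcal P|\Phi\rangle}.
\label{exact}
\end{equation}

The exchange terms can be bounded for every $\Phi$ and $K$.
The Cauchy--Schwarz inequality gives $\langle K\mathcal P\rangle\le\langle K\rangle$.
Next take the five pairings $12|34|56$, $13|25|46$, $14|26|35$, $15|24|36$ and $16|23|45$, no two of which share a pair.
In the sum of the five corresponding copies of $\Phi$, the expectation value of $K$ is $5\langle K\rangle+20\langle K\mathcal P\rangle\ge0$.
Hence the numerator of Eq.~(\ref{exact}) lies between $7/8$ and $3/2$ times its first term.
The same holds for the denominator, and
\begin{equation}
\tfrac7{12}\langle\Phi|K|\Phi\rangle\le Y_{\rm S}\le\tfrac{12}7\langle\Phi|K|\Phi\rangle .
\label{pauli}
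\end{equation}

\section{RESULTS AND DISCUSSION}\label{III}

\subsection{YIELD IN CLOSED FORM}
Let $R_j$ be the diquark centers, and let double indices denote differences.
Orthonormal internal coordinates are
\begin{equation}
\frac{r_{12}}{\sqrt2},\quad\frac{r_{34}}{\sqrt2},\quad\frac{r_{56}}{\sqrt2},\quad R_{12},\quad\frac{R_1+R_2-2R_3}{\sqrt3},
\label{jacobi}
\end{equation}
and $x^2=\frac12(r_{12}^2+r_{34}^2+r_{56}^2)+\frac23\sum_{j<k}R_{jk}^2$.
Take a real Gaussian $\Phi$ with rms diquark size $D$ and rms diquark separation $R$.
Then $\Phi^2$ has variance $s_D^2=D^2/6$ in nine directions and $s_R^2=R^2/3$ in six.

For the source (\ref{gsource}) the kernel of $K$ is
\begin{equation}
K(x,x')=\frac{N^6}{(2\pi\ell^2)^{15/2}}\,e^{-\alpha(x^2+x'^2)/2+\beta x\cdot x'},\qquad \alpha=\sigma^2+\frac1{4\ell^2}.
\label{kernel}
\end{equation}
Put $\alpha_s=\alpha+1/(2s^2)$.
A direction of variance $s^2$ contributes to $\langle K\rangle/N^6$ the factor $F(s)^{-1/2}$ familiar from Gaussian coalescence~\cite{exhic,sun}, where
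\begin{equation}
F(s)=\ell^2s^2(\alpha_s^2-\beta^2)=(\ell^2+s^2)\Big(\sigma^2+\frac1{4s^2}\Big).
\end{equation}
The subscripts $D$ and $R$ will denote values at $s_D$ and $s_R$.

For the exchange term, compare the directions $(r_{12},r_{34},r_{56})/\sqrt2$ with $(r_{13},r_{25},r_{46})/\sqrt2$.
Their overlap matrix has rows $\frac12(1,-1,0)$, $\frac12(-1,0,-1)$, $\frac12(0,-1,1)$ and singular values $1,\frac12,\frac12$.
For each Cartesian component, the five internal directions thus split into one on which $\Phi$ and $\mathcal P\Phi$ agree, and two planes in which they differ by a rotation of $60^\circ$.

In such a plane let $M={\rm diag}(\alpha_D,\alpha_R)$, and let $M'$ be its rotated copy.
The Gaussian integral is proportional to the inverse square root of
\begin{equation}
\det(MM'-\beta^2)=(\alpha_D^2-\beta^2)(\alpha_R^2-\beta^2)+\tfrac34\beta^2(\alpha_D-\alpha_R)^2 .
\end{equation}
Relative to the direct term, each of the six planes therefore gives $(1+\xi\Delta)^{-1/2}$, with
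\begin{equation}
\Delta=\frac3{16}\Big(\frac{s_R}{s_D}-\frac{s_D}{s_R}\Big)^2=\frac{3(2R^2-D^2)^2}{32D^2R^2},\qquad
\xi=\frac{(\ell^2\sigma^2-1/4)^2}{F_DF_R}.
\end{equation}
The plain overlap of the two Gaussians is $(1+\Delta)^{-1/2}$ per plane.
Equation~(\ref{exact}) now gives
\begin{equation}
Y_{\rm S}=\frac{N^6}{F_D^{9/2}F_R^{3}}\;\frac{2+(1+\xi\Delta)^{-3}}{2+(1+\Delta)^{-3}} .
\label{closed}
\end{equation}
Since $\xi<1$, quark exchange never lowers this yield.
At $D^2=2R^2$ the last factor equals one, and the single-oscillator form is recovered.

\subsection{OPTIMAL UPPER LIMIT}
We now allow any six-quark state and any source of the form (\ref{source}).
Let $|\Psi|^2=\sum_n|\Psi_n|^2$ and $\|\Psi\|_m=(\int|\Psi|^m d^{15}x)^{1/m}$.
For $0<\theta<1$ define
\begin{equation}
\nu=1+5\theta,\qquad A_\theta=\frac{(1-\theta)^{1-\theta}}{(1+\theta)^{1+\theta}},\qquad
\kappa=\Big(1+\frac{b^2}{\ell^2}\Big)^{15/2},\qquad w(x)=e^{x^2/4b^2}.
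\end{equation}
\textit{For every $\Psi$, every $\mu$ and every such $\theta$,}
\begin{equation}
Y_{\rm S}\le\kappa\,C_\theta\,\|w\Psi\|_{2/(1+\theta)}^2\int d^3X\left[\int\frac{d^3P}{(2\pi)^3}\,f_\Lambda^{2/\nu}\right]^{\nu},
\qquad
C_\theta=\frac8{\nu^{3\nu/2}}\left[\Big(\frac{8\theta}3\Big)^{\theta}A_\theta\right]^{15/2}.
\label{main}
\end{equation}
\textit{For each fixed $\theta$, $b$ and $\ell$, the constant $\kappa C_\theta$ cannot be reduced.}

The proof uses two published inequalities.
Sharp inequalities of these types were combined by Lieb to bound Wigner distributions~\cite{lieb}.
The first is the geometric Brascamp--Lieb inequality~\cite{bl,ball,barthe}.
If linear maps $B_j$ and weights $c_j>0$ satisfy $B_jB_j^T=1$ and $\sum_jc_j|B_jt|^2=|t|^2$ for all $t$, then for integrable $h_j\ge0$,
\begin{equation}
\int dt\prod_jh_j(B_jt)^{c_j}\le\prod_j\Big(\int h_j\Big)^{c_j}.
\label{BL}
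\end{equation}
The second is Beckner's sharp Hausdorff--Young inequality~\cite{beckner}.
For the unitary transform $\tilde g(p)=(2\pi)^{-15/2}\int e^{-ip\cdot x}g\,d^{15}x$, it reads
\begin{equation}
\|\tilde g\|^2_{2/(1-\theta)}\le\pi^{-15\theta}A_\theta^{15/2}\,\|g\|^2_{2/(1+\theta)} .
\label{HY}
\end{equation}

For $m\le2$, the reverse Minkowski inequality gives $\sum_n\|w\Psi_n\|_m^2\le\|w\Psi\|_m^2$.
It is therefore enough to bound $\langle\psi|K|\psi\rangle$ for one scalar function $\psi$, with no symmetry assumed.
We take $\psi$ of compact support, since the general case follows by truncation, and write $\psi_w=w\psi$.

\textit{Step 1: a single packet.}
With $v=a_\perp/(2\ell^2)$ and $g=e^{-x^2/4\ell^2-ik_\perp\cdot x}\psi$,
\begin{equation}
|\langle\phi^\ell_{a_\perp,k_\perp}|\psi\rangle|^2=(2\pi\ell^2)^{-15/2}e^{-a_\perp^2/2\ell^2}\Big|\int e^{v\cdot x}g\,dx\Big|^2 .
\end{equation}
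Expand in the tensor moments $T_j=\int x^{\otimes j}g\,dx$ and apply the Cauchy--Schwarz inequality:
\begin{equation}
\Big|\sum_j\frac{v^{\otimes j}\cdot T_j}{j!}\Big|^2
\le\sum_j\frac{|v|^{2j}}{(2\epsilon)^jj!}\sum_j\frac{(2\epsilon)^j|T_j|^2}{j!}
=e^{v^2/2\epsilon}\iint e^{2\epsilon x\cdot x'}g(x)g^*(x')\,dx\,dx' .
\end{equation}
The exponents combine according to
\begin{equation}
\frac{v^2}{2\epsilon}-\frac{a_\perp^2}{2\ell^2}=-\frac{a_\perp^2}{2L},\qquad
2\epsilon\,x\cdot x'-\frac{x^2+x'^2}{4\ell^2}=-\epsilon(x-x')^2+\frac{x^2+x'^2}{4b^2}.
\end{equation}
Writing $e^{-\epsilon(x-x')^2}$ as the Fourier integral of $G_{2\epsilon}$, we obtain
\begin{equation}
|\langle\phi^\ell_{a_\perp,k_\perp}|\psi\rangle|^2\le\kappa\,(2\pi)^{15}\,G_L(a_\perp)\int d^{15}p\;G_{2\epsilon}(p-k_\perp)\,|\tilde\psi_w(p)|^2 .
\end{equation}

\textit{Step 2: the sum over packets.}
The center of mass is restored by
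$G_L(a_\perp)=6^{3/2}\int d^3X\prod_iG_L(X-a_i)$.
Likewise, the momentum integral equals $\int d^{18}p\,|\tilde\psi_w(p_\perp)|^2\prod_iG_{2\epsilon}(p_i-k_i)$.
The six integrals over $\mu$ now factorize, and Eq.~(\ref{husimi}) gives
\begin{equation}
\langle\psi|K|\psi\rangle\le\frac{6^{3/2}\kappa}{(2\pi)^3}\int d^3X\,J(X),\qquad
J(X)=\int d^{18}p\;|\tilde\psi_w(p_\perp)|^2\prod_{i=1}^6q(X,p_i).
\label{step2}
\end{equation}
Here $q$ is the convolution of $Q$ with $G_\epsilon$ in momentum.

\textit{Step 3: separating the source from the wave function.}
Put $c=\nu/6$ and substitute $p=c^{-1/2}(t_\parallel+\sqrt\theta\,t_\perp)$, which has Jacobian $c^{-9}\theta^{15/2}$.
Define $B_it=p_i$ for $i=1,\dots,6$, and $B_0t=t_\perp$.
Then $B_0B_0^T=1$, and
\begin{equation}
B_iB_i^T=\frac1c\Big(\frac16+\frac{5\theta}6\Big)=1,\qquad
c\sum_{i=1}^6p_i^2+(1-\theta)\,t_\perp^2=t^2 .
\end{equation}
Thus Eq.~(\ref{BL}) applies with weights $c_i=c$ and $c_0=1-\theta$.
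Choosing $h_i=q^{1/c}$ and $h_0(t_\perp)=|\tilde\psi_w(\sqrt{\theta/c}\;t_\perp)|^{2/(1-\theta)}$ gives
\begin{equation}
J\le\theta^{15\theta/2}c^{-3\nu/2}\,\|\tilde\psi_w\|^2_{2/(1-\theta)}\Big(\int q^{6/\nu}d^3p\Big)^{\nu}.
\label{step3}
\end{equation}

\textit{Step 4: eliminating the quark distribution.}
Because $6/\nu>1$, Jensen's inequality gives
\begin{equation}
\int q^{6/\nu}d^3p\le\int Q^{6/\nu}d^3p=\Big(\frac{2\pi}3\Big)^3\int\frac{d^3P}{(2\pi)^3}\,f_\Lambda^{2/\nu}.
\label{step4}
\end{equation}
Insert Eqs.~(\ref{HY}), (\ref{step3}) and (\ref{step4}) into Eq.~(\ref{step2}).
The numerical factors multiply to
\begin{equation}
\frac{6^{3/2}}{(2\pi)^3}\;\theta^{15\theta/2}\Big(\frac6\nu\Big)^{3\nu/2}\Big(\frac{2\pi}3\Big)^{3\nu}\pi^{-15\theta}A_\theta^{15/2}=C_\theta ,
\end{equation}
which proves Eq.~(\ref{main}).

\textit{Step 5: optimality.}
Suppose that at each $X$ the density $f_\Lambda$ is Gaussian in $P$ with variance $3\bar\sigma^2$, and with any height and mean.
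The momentum integral in Eq.~(\ref{main}) is then elementary, and the inequality becomes
\begin{equation}
\frac{Y_{\rm S}}{Y_0}\le\kappa\,\|w\Psi\|^2_{2/(1+\theta)}\left[\Big(\frac{2\bar\sigma^2\theta}\pi\Big)^\theta A_\theta\right]^{15/2},
\qquad Y_0=8\int\frac{d^3X\,d^3P}{(2\pi)^3}\,f_\Lambda^2 .
\label{local}
\end{equation}
The source (\ref{gsource}) is of this type, with $\bar\sigma^2=\sigma^2+1/(4b^2)$ and $Y_0=N^6F(b)^{-15/2}$.

Take the state of Eq.~(\ref{closed}) with $s_D=s_R=s$, and let $s\to0$ with $4\sigma^2s^2=(1-\theta)/\theta$ fixed.
The left side of Eq.~(\ref{local}) is $[F(b)/F(s)]^{15/2}$, which tends to $\kappa(1-\theta)^{15/2}$.
On the right side, $\|w\Psi\|^2_{2/(1+\theta)}$ is asymptotic to $[(2\pi s^2)^\theta(1+\theta)^{1+\theta}]^{15/2}$, so this side also tends to $\kappa(1-\theta)^{15/2}$.
No smaller constant is possible, and the proof is complete.

At $\theta=1/5$ the momentum spectrum drops out of Eq.~(\ref{main}) altogether:
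\begin{equation}
Y_{\rm S}\le\frac\kappa4\Big(\frac{160}{2187}\Big)^{3/2}\,\|w\Psi\|_{5/3}^2\int d^3X\,n_\Lambda(X)^2 .
\label{density}
\end{equation}
Both limits increase with $f_\Lambda$, so they remain true if decay contributions are added to it.

Flavor entered only through the product of the $z_f$.
Equation~(\ref{main}) therefore holds for any six-quark state with the quark content of two baryons $B$ and $B'$, such as $p\Lambda$ or $\Omega\Omega$, with $f_\Lambda$ replaced by $\sqrt{f_Bf_{B'}}$.
One may also give each flavor its own measure $\mu$, since the $h_i$ in Step 3 need not be equal.
For the sexaquark, the $X$ integrand in Eq.~(\ref{main}) then becomes the geometric mean of those for $\Delta^{++}$, $\Delta^-$ and $\Omega^-$.

\subsection{DEPENDENCE ON THE SPATIAL PARAMETERS}
Let $W$ be the region selected by the spatial cuts of Ref.~\cite{she}: all diquark sizes are below $D_0$ and all separations are below $R_0$.
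At $|R_{12}|=\rho R_0$, the third center lies in a lens of volume $\frac{4\pi}3R_0^3(1-\frac34\rho+\frac1{16}\rho^3)$.
Integration over $R_{12}$ gives $5\pi^2R_0^6/6$, and the mean of $\rho^2$ is $0.53$.
The coordinates (\ref{jacobi}) contribute the Jacobian $6^{-3/2}$.
The volume of $W$, and the mean and maximum of $x^2$ on it, are therefore
\begin{equation}
V=\frac{160\pi^5}{81\cdot6^{3/2}}D_0^9R_0^6,\qquad
\overline{x^2}=0.9D_0^2+1.06R_0^2,\qquad x_{\max}^2=\tfrac32D_0^2+2R_0^2 .
\end{equation}

For a normalized $\psi$ supported in $W$, H\"older's inequality gives $\|w\psi\|^2_{2/(1+\theta)}\le V^\theta e^{x^2_{\max}/r_B^2}$.
In Eq.~(\ref{local}) choose $\theta\in(0,1)$ to solve
\begin{equation}
1-\theta^2=\zeta\theta,\qquad \zeta=\frac{2\bar\sigma^2V^{2/15}}{\pi e},
\qquad\text{and put}\qquad E(V)=\Big[e^\theta\,\frac{1-\theta}{1+\theta}\Big]^{15/2}.
\end{equation}
The scalar form of the limit, applied to $\Phi$ and combined with Eq.~(\ref{pauli}), gives
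\begin{equation}
Y_{\rm S}/Y_0\le\tfrac{12}7\,\kappa\,e^{x^2_{\max}/r_B^2}\,E(V)\qquad\text{(three scalar diquarks)}.
\label{up1}
\end{equation}
More generally, let $\Psi$ be any $uuddss$ state that vanishes unless some pairing passes the cuts.
Its support lies in 15 copies of $W$, so
\begin{equation}
Y_{\rm S}/Y_0\le\kappa\,e^{x^2_{\max}/r_B^2}\,E(15V)\qquad\text{(any internal state)}.
\label{up2}
\end{equation}
For such a state with $D_0=R_0=0.4$ fm and $r_B=0.84$ fm, Eq.~(\ref{density}) gives
$Y_{\rm S}\le(2.6\times10^{-3}\,{\rm fm}^3)\,\kappa\int n_\Lambda^2\,d^3X$ for every quark spectrum.

To see how closely Eq.~(\ref{up1}) can be approached, take $\Phi$ constant on $W$ and use the source (\ref{gsource}).
Every term in the expansion of $e^{\beta x\cdot x'}$ in Eq.~(\ref{kernel}) is a positive operator, so $K\ge K_0$, where $K_0$ keeps only the first term.
Since $K_0\mathcal P=K_0$, Eq.~(\ref{exact}) applied to $K_0$ gives $Y_{\rm S}\ge\langle\Phi|K_0|\Phi\rangle$.
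Jensen's inequality then yields
\begin{equation}
Y_{\rm S}/Y_0\ge\kappa\Big(\frac{\bar\sigma^2}{2\pi}\Big)^{15/2}V\,e^{-\alpha\overline{x^2}}\qquad\text{(constant $\Phi$)}.
\label{low}
\end{equation}
As $D_0,R_0\to0$, $E(V)$ is asymptotic to $(\bar\sigma^2/2\pi)^{15/2}V$, and the ratio of Eq.~(\ref{up1}) to Eq.~(\ref{low}) tends to $12/7$.
The largest attainable yield thus scales as $D_0^9R_0^6$.
In this model, the behavior $\ln Y\sim R_0$ reported in Ref.~\cite{she} cannot continue to small radii.

\subsection{YIELD RATIOS IN $pp$ AND Pb-Pb COLLISIONS}
For numerical values we use the source (\ref{gsource}) with $z_u=z_d$, and eliminate $N$ through the deuteron yield.
This step adds two approximations.
All observed hadrons are treated as directly produced, and the deuteron is a Gaussian state of two nucleons without quark exchange between them.
It has three spin states, twelve directions of variance $b^2$, and three of variance $s_d^2=2r_d^2$, where $r_d$ is its rms radius.
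With $\lambda=z_s/z_u=\Lambda/p$,
\begin{equation}
Y_{\rm d}=\frac{3N^6}{\lambda^2F(b)^6F(s_d)^{3/2}},\qquad
\frac{Y_0}{Y_{\rm d}}=\frac{\lambda^2}3\Big[\frac{F(s_d)}{F(b)}\Big]^{3/2}.
\end{equation}

For $pp$ collisions at $\sqrt s=7$ TeV we take $r_B=0.84$ fm, $r_d=1.97$ fm, $\lambda=0.152/0.247$~\cite{alicep,alicel} and $Y_{\rm d}=2.02\times10^{-4}$ per unit rapidity~\cite{aliced}.
In this source a hadron of $n$ quarks has emission radius $\ell/\sqrt n$ and $\langle p_T\rangle=\sigma\sqrt{n\pi/2}$.
The femtoscopic baryon radius of about 1.1 fm~\cite{alicef} gives $\ell=1.9$ fm.

The deuteron value $\langle p_T\rangle=1.11$ GeV~\cite{aliced} gives $\sigma=0.36$ GeV.
As a harder alternative we use $\sigma=0.50$ GeV, which reproduces the $\Lambda$ value of 1.08 GeV measured at 13 TeV~\cite{alicel}.
Both choices assign all transverse momentum to random motion, which favors compact states.
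The results are listed in Table~\ref{ta1}.

\begin{table}[htbp]
\caption{The ratio $\mathrm{S/d}$ in $pp$ collisions at $\sqrt s=7$ TeV for $R_0=0.4$ fm.
Limits are rounded outward. The DCPC values do not depend on $\sigma$.
The last row uses rms sizes $D=D_0$ and $R=R_0$ in place of cuts.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{$\sigma=0.36$ GeV}&\multicolumn{2}{c}{$\sigma=0.50$ GeV}\\
 &$D_0=0.3$ fm&$D_0=0.4$ fm&$D_0=0.3$ fm&$D_0=0.4$ fm\\ \hline
PACIAE+DCPC~\cite{she} &$2.52\times10^{-3}$&$1.35\times10^{-2}$&$2.52\times10^{-3}$&$1.35\times10^{-2}$\\
Upper limit, any state, Eq.~(\ref{up2}) &$1.3\times10^{-6}$&$1.4\times10^{-5}$&$5.4\times10^{-5}$&$4.6\times10^{-4}$\\
Upper limit, scalar diquarks, Eq.~(\ref{up1}) &$2.0\times10^{-7}$&$2.4\times10^{-6}$&$9.8\times10^{-6}$&$9.8\times10^{-5}$\\
Lower limit, constant $\Phi$, Eq.~(\ref{low}) &$4.8\times10^{-8}$&$5.1\times10^{-7}$&$1.7\times10^{-6}$&$1.5\times10^{-5}$\\ \hline
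Gaussian $\Phi$, Eq.~(\ref{closed}) &$1.0\times10^{-4}$&$6.9\times10^{-4}$&$1.6\times10^{-3}$&$7.7\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\label{ta1}
\end{table}

In the last column, for example, $\bar\sigma^2=7.13\,{\rm fm}^{-2}$ and $V=4.42\times10^{-5}\,{\rm fm}^{15}$, so $\theta=0.8045$ and $E(V)=2.41\times10^{-5}$.
The remaining factors are $\kappa=2.01$, $e^{x_{\max}^2/r_B^2}=2.21$ and $Y_0/Y_{\rm d}=0.528$.
Three scalar diquarks inside the cuts therefore have $Y_{\rm S}\le2.0\times10^{-8}$, whatever their spatial wave function.
This is about 140 times below the classical estimate.
In every column, the constant wave function comes within a factor of seven of the scalar-diquark limit.

The Gaussian row comes close to the classical values for the harder source.
These states are considerably larger, however, since more than three quarters of $\Phi^2$ lies outside $W$.
The limits also depend on the assumed lengths.
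Reducing $\ell$ to 1.1 fm raises them by a factor of 9.6.
Reducing $r_B$ to 0.6 fm raises the scalar-diquark limit in the last column by a factor of 2.5.

For Pb-Pb collisions we keep $\sigma=0.36$ GeV, close to the thermal rms momentum per component of quarks of mass 0.33 GeV at $T=155$ MeV.
The limits on $\mathrm{S/d}$ decrease with $\ell$.
For $\ell\ge5$ fm, $\lambda\le1$ and $D_0=R_0=0.4$ fm they give $\mathrm{S/d}\le1.1\times10^{-6}$ for scalar diquarks, and $\mathrm{S/d}\le6.2\times10^{-6}$ for any internal state.
Both are more than four orders of magnitude below the thermal prediction~\cite{blaschke}.
For such a source, no wave function inside the cuts can reconcile the two production mechanisms.

If the antiquarks have the same $\gamma$ with weights $\bar z_f$, Eq.~(\ref{yield}) reproduces the usual quark counting rule~\cite{bialas}, $\mathrm{\overline S/S}=(\overline\Lambda/\Lambda)^2$.
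With $\bar z_s=z_s$ and $\bar z_u=\bar z_d$ this equals $(\overline p/p)^{4/3}$.
The measured $\overline p/p=0.991\pm0.015$~\cite{alicepbar} then gives $\mathrm{\overline S/S}=0.99\pm0.02$ at midrapidity, compared with 0.533 in Ref.~\cite{she}.

Finally, an $\mathrm H(\Lambda\Lambda)$ molecule of the deuteron's size, treated in the same way as the deuteron, has $Y_{\rm H}=\lambda^2Y_{\rm d}/3$.
The scalar-diquark limits of Table~\ref{ta1} then imply $\mathrm{S/H}<8\times10^{-4}$, compared with $1.67\times10^{-2}$ in Ref.~\cite{she}.

\section{SUMMARY AND OUTLOOK}\label{IV}
We have shown that in quark coalescence the $\Lambda$ phase-space density limits the sexaquark yield for every wave function and every distribution of quark wave packets.
The constant in this limit is optimal, and one member of the family needs only the spatial $\Lambda$ density.
For three scalar diquarks, the Pauli principle adds a single exchange term.
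It changes the yield by a factor between $7/12$ and $12/7$, and is given in closed form for Gaussians.

For a smooth Gaussian source matched to $pp$ data, the largest scalar-diquark yield allowed by the cuts $D_0$ and $R_0$ is determined to within a factor of seven at the parameters studied.
It scales as $D_0^9R_0^6$ for small cuts and corresponds to $\mathrm{S/d}<10^{-4}$ at $D_0=R_0=0.4$ fm.

The inequalities are exact within a model of sudden projection, independent quarks and nonrelativistic internal wave functions.
The numerical ratios depend in addition on the source parameters and on the deuteron normalization.
They do not constrain production through chemical equilibration, or through short-range quark correlations such as those a parton cascade may contain.
A compact sexaquark observed well above these limits would point to one of these mechanisms, or to a much more granular source.
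Extending Eq.~(\ref{main}) to correlated sources and to relativistic bound states remains open.

\end{document}
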